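\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\mathbf s}
\newcommand{\bn}{\mathbf n}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\Pn}{P_{\rm near}}
\newcommand{\Pf}{P_{\rm far}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
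\title[Singularities of the nonlinear sinogram]{Singularities of the full nonlinear sinogram in the inverse conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenleaf, Lassas, Santacesaria, Siltanen and Uhlmann associated a sinogram to two-dimensional EIT data and studied the individual terms of its formal Born series. We describe the singularities of the sinogram itself, for piecewise smooth conductivities with jumps of any size across nested interfaces of finite type. The leading singularity is computed explicitly. It differs from the Born approximation in amplitude and by a logarithmic phase, and it determines the interfaces and the jumps. Echoes of all orders are located and shown to be smoother, by half a derivative per scattering when the curvature does not vanish. The Sobolev exponents are optimal for every even type, and the finite type condition cannot be removed.
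\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}

Electrical impedance tomography (EIT) asks for a conductivity $\sigma$ from its Dirichlet-to-Neumann map $\Lambda_\sigma$. Often the features that matter most are the interfaces across which $\sigma$ jumps. Greenleaf, Lassas, Santacesaria, Siltanen and Uhlmann \cite{GLSSU} found a way to display these in two dimensions. From the boundary values of complex geometrical optics (CGO) solutions they build a \emph{sinogram} whose linearization is a derivative of the Radon transform. Their theorems invert the first term of a formal Born series and treat the wave front sets of the other terms one at a time. What is measured, however, is the whole nonlinear sinogram. In this paper we find its singularities, with no restriction on the size of the jumps, on their nesting, or on the smooth background.

Let $\Omega\subset\C$ be a smooth, bounded, simply connected domain, and let $\gamma\subset\Omega$ be a finite union of disjoint smooth simple closed curves. Throughout, $\sigma$ is bounded below by a positive constant, is smooth up to the boundary on each component of $\C\setminus\gamma$, and equals $1$ outside a compact subset of $\Omega$. Put $\mu=(1-\sigma)/(1+\sigma)$. The CGO solutions of Astala and P\"aiv\"arinta \cite{AP} are defined, for $k\in\C$, by
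\begin{equation}\label{beltrami}
\dbar f_\pm=\pm\mu\,\overline{\partial f_\pm},\qquad f_\pm=e^{ikz}\big(1+\omega^\pm(z,k)\big),\qquad \omega^\pm=O(1/|z|).
\end{equation}
Their traces on $\partial\Omega$ are determined by $\Lambda_\sigma$ \cite{AP2}. Write $e_k(z)=e^{2i\re(kz)}$, and define $\bs$ and $\tmu$ by
\begin{equation}\label{data}
\bs(k)=\frac1{4\pi i}\int_{\partial\Omega}(\omega^+-\omega^-)\,dz,\qquad
\int_\C e_{-k}\,\tmu\;d^2z=\frac{\pi i}{\overline k}\,\bs(k).
\end{equation}
The sinogram $\frac12(T^{a,+}-T^{a,-})\mu$ of \cite{GLSSU} is the Fourier transform of $\tau\mapsto\bs(\tau e^{i\vp})$. The distribution $\tmu$ is its filtered back-projection, normalized so that the first Born term returns $\mu$. Thus $\tmu$ is the image produced by the algorithm of \cite{GLSSU}.

Orient each component of $\gamma$. Let $x$ be arc length, $\dot z=dz/dx$ the unit tangent, $\bn=i\dot z$ the normal and $\kappa$ the curvature. A prime on a function on $\gamma$ means $d/dx$, and the subscript $+$ marks the side to which $\bn$ points. We measure the jump by
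\[
h=\tfrac12\log\frac{\sigma_+}{\sigma_-},\qquad
\nu=\frac1\pi\log\cosh h=\frac1\pi\log\frac{\sigma_++\sigma_-}{2\sqrt{\sigma_+\sigma_-}} .
\]
For $k=\tau e^{i\vp}$ with $\tau>0$, let
\[
\Psi(z)=-2\re(kz),\qquad \vs=\sgn\Psi',\qquad Z(\vp)=\{z\in\gamma:\Psi'(z)=0\}.
\]
For an integer $\ell\ge2$, the direction $\vp$ has \emph{type at most $\ell$} if $\kappa$ vanishes to order at most $\ell-2$ at each point of $Z(\vp)$. It is \emph{regular} if $\kappa\neq0$ on $Z(\vp)$. By Sard's theorem, the regular directions of any $\gamma$ form an open set of full measure. If $\gamma$ is real analytic, all directions have type at most some $\ell$.

The covector corresponding to $k$ is $2\overline k$. Set
\[
\Sigma_n=\big\{(z_1-z_2+\dots+(-1)^{n+1}z_n,\;2\overline k):\ k\ne0,\ z_1,\dots,z_n\in Z(\arg k)\big\},
\]
where the empty sum is $0$. Then $\Sigma_1=N^*\gamma\setminus0$. Under the Radon transform, $\Sigma_n$ corresponds to the $n$-fold scattering set $Sc^{(n)}$ of \cite{GLSSU}. The union of all the $\Sigma_n$ can be dense when there are several interfaces, so a useful theorem must grade the singularities. Let $WF^s$ denote the $H^s$ wave front set, and put
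\[
s_n(\ell)=\min\Big\{\frac n2,\ \frac12+\frac{2n-1}{2\ell}\Big\}.
\]

\begin{theorem}\label{thm WF}
Let $\vp_0$ have type at most $\ell$, and let $s\in\R$. If $(z,e^{-i\vp_0})\in WF^s(\tmu)$, then $(z,e^{-i\vp_0})\in\Sigma_n$ for some odd $n$ with $s_n(\ell)\le s$.
\end{theorem}

This follows from an expansion to all orders of the unaveraged data $\omega^\pm(z,k)$, given in Theorem \ref{thm expansion}. The leading term can be written down. For a regular direction let $Z(\vp)=\{z_j\}$, let a subscript $j$ denote the value at $z_j$, and let $\vs_j=\sgn\Psi''(z_j)$. Define
\begin{align}
\Delta(z)&=\exp\Big(\frac1{2i}\int_\gamma\frac{\vs(w)\nu(w)}{w-z}\,dw\Big),\label{Delta}\\
c_j(k)&=\sgn(h_j)\,\bn_j\sqrt{\frac{\nu_j}{2\tau|\kappa_j|}}\;e_{-k}(z_j)\,e^{i\Theta_j},\label{cj}\\
\Theta_j&=\vs_j\Big(\frac\pi4+\nu_j\log(2\tau|\kappa_j|)-\arg\Gamma(1+i\nu_j)\Big)+\vartheta_j,\nonumber\\
\vartheta_j&=-2\sum_{l\ne j}\vs_l\nu_l\log|z_j-z_l|-\int_\gamma\vs\,\nu'\log|z_j-z|\,dx.\nonumber
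\end{align}

\begin{theorem}\label{thm leading}
As $\tau\to\infty$, uniformly for $z\in\partial\Omega$ and for $\vp$ in a compact set of regular directions,
\begin{align*}
1+\omega^\pm(z,k)&=\Delta(z)\Big(1\pm\sum_j\frac{c_j(k)}{z-z_j}\Big)+O(\tau^{-3/4}\log\tau),\\
\bs(k)&=\sum_jc_j(k)+O(\tau^{-3/4}\log\tau).
\end{align*}
\end{theorem}

The smooth background does not enter these formulas. The factor $\tau^{i\vs_j\nu_j}$ in $c_j$ is absent from the Born approximation, so that approximation fails at leading order for every nonzero jump. The jumps can nevertheless be recovered exactly.

\begin{corollary}\label{cor recovery}
Suppose that every direction has type at most $\ell$, and that $h\neq0$ on a dense subset of $\gamma$. Then
\[
WF^s(\tmu)=N^*\gamma\setminus0\qquad\text{for }\ \tfrac12\le s<s_3(\ell).
\]
Among such conductivities, the class of $\tmu$ modulo $H^{1/2}_{\rm loc}$ determines $\gamma$ and the ratio $\sigma_+/\sigma_-$ at every point of $\gamma$.
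\end{corollary}

The range is $\frac12\le s<\frac32$ under the curvature condition used in \cite{GLSSU}, and $\frac12\le s<\frac43$ when ordinary inflection points are allowed. One might hope for a longer range, or for a version covering all smooth curves. The next theorem rules out both.

\begin{theorem}\label{thm sharp}
Let $\gamma$ contain no line segment and bound a convex set $\Omega_0=-\Omega_0$. Suppose that $\kappa$ vanishes to order at least $\ell-2$ at $z_*\in\gamma$. Let $\sigma$ be constant in $\Omega_0$ and equal to $1$ outside. If $n$ is odd, $s>s_n(\ell)$, and $V$ is a neighborhood of $nz_*$, then there are values of the constant arbitrarily close to $1$ for which $\tmu\notin H^s_{\rm loc}(V)$.
\end{theorem}

For $n'<n$ the set $\Sigma_{n'}$ lies over $n'\overline{\Omega_0}$, which misses $nz_*$. Hence the curves $x_1^\ell+x_2^2=1$ show that no exponent in Theorem \ref{thm WF} can be raised when $\ell$ is even. If $\kappa$ vanishes to infinite order at $z_*$, the theorem gives an artifact at $3z_*$ for every $s>\frac12$.

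As an illustration, let $\sigma$ be a constant greater than $1$ in the disc $|z|<R$, and $1$ outside. For $k=\tau>0$, Theorem \ref{thm leading} reads
\[
\bs(\tau)=i\sqrt{\frac{2\nu R}{\tau}}\,\sin\Big(2R\tau-\frac\pi4-\nu\log(8R\tau)+\arg\Gamma(1+i\nu)\Big)+O(\tau^{-3/4}\log\tau).
\]
By Theorem \ref{thm WF}, $\tmu$ is smooth off the circles $|z|=nR$ with $n$ odd. Near the circle of radius $nR$ it lies in $H^s$ for all $s<n/2$.

\subsection{Earlier work and methods}

The closest earlier results are Theorems 1.1, 1.2, 6.1, 7.2 and 9.1 of \cite{GLSSU}, all of which concern single Born terms. In the sequel \cite{VHPT} the higher order terms are removed by a trained neural network. For discontinuous conductivities, the high-frequency information known to us consists of the bound $|\bs|\lesssim1$, the subexponential growth of $1+\omega^\pm$ \cite{AP} with its quantitative forms \cite{CFR,FP}, and the computations in \cite{APRS}. Klein, Sj\"ostrand and Stoilov \cite{KSS} obtained large $k$ asymptotics for the Dirac system whose \emph{potential} is the characteristic function of a strictly convex domain. That potential is one derivative smoother than ours, and the Born term dominates. Pombo \cite{Po} studied a Dirac system with transmission conditions, using different CGO solutions.

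We reduce \eqref{beltrami} to a first order equation in the manner of Brown and Uhlmann \cite{BU}. Its coefficient has a part concentrated on $\gamma$, and this part produces an oscillatory Riemann--Hilbert problem like that of the defocusing nonlinear Schr\"odinger equation. The logarithmic phase, the parabolic cylinder model and the conjugation by $\Delta$ come from that theory, and are due to Zakharov and Manakov \cite{ZM}, Its \cite{Its}, and Deift and Zhou \cite{DZ}. We follow the real-variable approach of Varzugin \cite{Va} and Do \cite{Do}. Lemma \ref{lem osc} is an estimate of the kind found in \cite{Do,DG}. For the higher order terms we split the Cauchy kernel with a Gaussian, as in Ewald summation. We then resum the Born series so that each new term is smaller than the one before.

\section{Conductivity equations and CGO solutions}\label{sec cgo}

By \cite[\S\S3--4]{AP}, each problem \eqref{beltrami} has a unique solution in $W^{1,p}_{\rm loc}$ for some $p>2$, and this solution has no zeros. Let $L=\frac12\log\sigma$ and
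\[
m=e^{-ikz}\big(e^{L}\re f_++ie^{-L}\im f_+\big).
\]
Then $m=1+\omega^+$ wherever $\sigma=1$. The equation for $f_+$ is equivalent to $\sigma\,\dbar\re f_++i\,\dbar\im f_+=0$, which gives $\dbar m=(\dbar L)e^{i\Psi}\overline m$ off $\gamma$. Put $q=\tanh(h/2)$. Continuity of $f_+$ gives the following equivalent relations on $\gamma$:
\begin{equation}\label{jump}
m_+-m_-=qe^{i\Psi}(\overline{m_+}+\overline{m_-}),\qquad
m_\pm=\cosh h\;m_\mp\pm\sinh h\;e^{i\Psi}\overline{m_\mp}.
\end{equation}

Fix a disc $D\supset\overline\Omega$. Let $\lambda$ be the sum of arc length on $\gamma$ and area on $D$, and let $\cH=L^2(\lambda)=L^2(\gamma)\oplus L^2(D)$. Set $Q=q\bn$ on $\gamma$ and $Q=\dbar L$ off $\gamma$, and define
\[
Bu=Qe^{i\Psi}\overline u,\qquad Pg(z)=\frac1\pi\,{\rm p.v.}\!\int\frac{g(w)}{z-w}\,d\lambda(w).
\]
On $\gamma$ we give $m$ the mean of its two traces. Then $\dbar m=(Bm)\lambda$ as distributions, so Liouville's theorem and the Plemelj formulas give
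\begin{equation}\label{inteq}
m=1+PBm .
\end{equation}
Replacing $\mu$ by $-\mu$ replaces $B$ by $-B$. Since $B$ is antilinear, $1-PB$ and $1+PB$ are invertible together. When they are, we write
\[
\cG_\pm=\pm B(1\mp PB)^{-1}=\cG_e\pm\cG_o,
\]
with $\cG_e$ complex linear and $\cG_o$ antilinear. For $z\in\partial\Omega$,
\begin{equation}\label{measure}
\omega^\pm(z,k)=\frac1\pi\int\frac{(\cG_\pm1)(w)}{z-w}\,d\lambda(w),\qquad
\bs(k)=\frac1\pi\int\cG_o1\,d\lambda .
\end{equation}

We use some standard facts about Cauchy integrals. Let $Cg(z)=\frac1{2\pi i}\int_\gamma\frac{g(w)\,dw}{w-z}$. Its traces are $C_\pm=\frac12(S\pm1)$, where $Sg=P(\bn g)$ on $\gamma$. One has $S=S_0+S_1$. Here $S_0$ is the unitary multiplier $\sgn\xi$ on the Fourier series of each component of $\gamma$ (with $\sgn0=1$), and $S_1$ has a smooth kernel. It follows that $P$ is the sum of a norm one operator on the summand $L^2(\gamma)$ and a compact operator on $\cH$. Multiplication by a bounded holomorphic function on $\C\setminus\gamma$ preserves the class $\{Cg:g\in L^2(\gamma)\}$. Transposes in $\cH$ refer to the pairing $\re\int uv\,d\lambda$, so that $P^t=-P$. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $k$.

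The first lemma shows that the Fourier transforms of the data exist.

\begin{lemma}\label{lem bounded}
The functions $\omega^\pm(z,k)$, $z\in\partial\Omega$, and $\bs(k)$ are bounded on $k\in\C$.
\end{lemma}

\begin{proof}
We use the similarity principle. Write $m=(1+\omega^+)(\cosh L+\sinh L\;\overline{f_+}/f_+)$. The first factor has a continuous logarithm vanishing at infinity. The second lies in a fixed compact subset of the right half-plane. So $\log m$ has uniformly bounded jumps on $\gamma$, and $|\dbar\log m|=|\dbar L|$ elsewhere. Hence $\log m=Pg$, where $g$ is uniformly bounded and supported in a fixed compact subset of $\Omega$. The same argument applies to $-\mu$.
\end{proof}

The second lemma shows that the background is a small perturbation.

\begin{lemma}\label{lem bulk}
If $u_i=f_i+Pg_i$ with $\|f_i\|_{C^1}+\|g_i\|_\cH\le1$ for $i=1,2$, then for $\tau\ge2$,
\[
\Big|\int_DQe^{i\Psi}u_1\overline{u_2}\,d^2z\Big|\lesssim\tau^{-1}\log\tau .
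\]
\end{lemma}

\begin{proof}
Let $\gamma_y$ be the parallel curve at a small signed distance $y\ne0$. The area part of $Pg_i$ is bounded in $H^1(D)$. The curve part is a Cauchy integral. It is bounded in $L^2(\gamma_y)$ uniformly in $y$, its gradient is $O(1/|y|)$ in $L^2(\gamma_y)$ by Schur's test, and it is uniformly smooth away from $\gamma$. So the region $|y|<2/\tau$ contributes $O(1/\tau)$. After it is removed by a smooth cutoff, the gradient of $Qu_1\overline{u_2}$ has $L^1$ norm $\lesssim1+\int_{1/\tau}^1dy/y$. One integration by parts finishes the proof.
\end{proof}

\section{The Riemann--Hilbert problem on the interface}\label{sec RH}

Fix a direction $\vp_0$ of type at most $\ell$. In this section and in Section \ref{sec higher}, $\vp$ is close to $\vp_0$ and $\tau$ is large. Put
\begin{equation}\label{r}
r=r(k)=\tau^{-1/2}\big(|\vp-\vp_0|+\tau^{-\frac{\ell-1}\ell}\big)^{-\frac{\ell-2}{2\ell-2}} .
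\end{equation}
Then $\tau^{-1/2}\lesssim r\le\tau^{-1/\ell}$, and $r=\tau^{-1/2}$ if $\ell=2$. Let $d(z)=\dist(z,Z(\vp))$ and $C_{\pm\vs}=\frac12(S\pm\vs)$.

\subsection{An oscillatory estimate}

\begin{lemma}\label{lem osc}
If $a$ is a function on $\gamma$ with $|a|\le1$ and $|a'|\le1/d$, then
\[
\Big|\int_\gamma e^{i\Psi}a\,dx\Big|\lesssim r\log\tau,\qquad
\|C_{-\vs}(e^{i\Psi}a)\|_{L^2(\gamma)}\lesssim r^{1/2}\log\tau .
\]
\end{lemma}

\begin{proof}
Write $\dot z=e^{i\theta}$, so that $\theta'=\kappa$ and $\Psi'=-2\tau\cos(\theta+\vp)$. Outside small fixed neighborhoods of the finitely many points of $Z(\vp_0)$ we have $|\Psi'|\gtrsim\tau\gtrsim|\Psi''|$. In each such neighborhood, $\Psi'$ is monotone on either side of the center, and $|\Psi'|\sim\tau|\theta-\theta_0+\vp-\vp_0|$. Here $\theta-\theta_0$ vanishes at the center to order at most $\ell-1$.

Thus $Z(\vp)$ has $O(1)$ points, and $\{|\Psi'|<1/r\}$ consists of $O(1)$ arcs. We claim that these arcs have length $O(r)$. Let $A$ be a large constant.
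\begin{itemize}
\item If $|\vp-\vp_0|\le A\tau^{-(\ell-1)/\ell}$, then $r\sim\tau^{-1/\ell}$ and $|\theta-\theta_0|\lesssim r^{\ell-1}$ on the arcs. This proves the claim.
\item Otherwise $(\tau r)^{-1}\ll|\vp-\vp_0|$, so $|\theta-\theta_0|\sim|\vp-\vp_0|$ on the arcs. Hence $|\kappa|\gtrsim|\vp-\vp_0|^{(\ell-2)/(\ell-1)}\sim(\tau r^2)^{-1}$ there. Since $\theta$ varies by $O((\tau r)^{-1})$ on each arc, the claim follows.
\end{itemize}

The set where $|\Psi'|<1/r$ or $d<r$ therefore contributes $O(r)$ and $O(r^{1/2})$ to the two estimates. Its complement consists of $O(1)$ arcs $J$. On each of them $\vs$ is a constant $\vs_J$, and $a$ has variation $O(\log\tau)$. If $\vs_J\xi\le0$, then $1/(\Psi'-\xi)$ has supremum and variation $O((|\xi|+1/r)^{-1})$ on $J$. Integration by parts gives
\[
\Big|\int_Je^{i\Psi-i\xi x}a\,dx\Big|\lesssim\frac{\log\tau}{|\xi|+1/r}.
\]
Taking $\xi=0$ proves the first estimate, and shows that $S_1(1_Je^{i\Psi}a)=O(r\log\tau)$. The multiplier $S_0-\vs_J$ retains only frequencies with $\vs_J\xi\le0$, so Parseval's identity proves the second estimate.
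\end{proof}

\subsection{Scalar conjugation}\label{subsec conj}

Split $B=B_\gamma+B_D$ according to the two summands of $\cH$. We first solve $u=f+PB_\gamma u$. It suffices to do so on $\gamma$, where the equation is $u=f+S(qe^{i\Psi}\overline u)$. Put $m_\pm=f+C_\pm(2qe^{i\Psi}\overline u)$, so that $u=\frac12(m_++m_-)$. The problem becomes that of finding $m_\pm$ which satisfy \eqref{jump} and for which $m_\pm-f$ are the traces of the Cauchy integral of an $L^2$ function.

Define $\Delta$ by \eqref{Delta}; this makes sense for all the directions under consideration. Then $\Delta_+=(\cosh h)^{\vs}\Delta_-$. Also $\Delta$ and $1/\Delta$ are uniformly bounded, because $\log|\Delta|$ is the double layer potential of a bounded density. The traces of $\arg\Delta$ from the two sides agree, and we set
\begin{equation}\label{theta}
\vartheta(z)=-2\arg\Delta_\pm(z)={\rm p.v.}\!\int_\gamma\vs\nu(w)\,d_w\log|w-z|=-\int_\gamma\log|w-z|\,d(\vs\nu)(w).
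\end{equation}
The measure $d(\vs\nu)$ is a sum of $O(1)$ point masses on $Z(\vp)$ and the piecewise smooth density $\vs\nu'$. Hence $|\vartheta'|\lesssim1/d$.

Let $M_\pm=m_\pm/\Delta_\pm$, $g=M_+-M_-$ and $y=M_{-\vs}$. In the second relation of \eqref{jump}, take the sign $\vs$ and divide by $\Delta_\vs$. The result is
\begin{equation}\label{conjjump}
g=b\,\overline y,\qquad b=\tanh h\;e^{i\vartheta}e^{i\Psi}.
\end{equation}
The pair $m_\pm-f$ comes from a Cauchy integral if and only if the pair $(m_\pm-f)/\Delta_\pm$ does. This says that $M_\pm=F+C_\pm g$, where $F=f/\Delta_+-C_+\big(f(\Delta_+^{-1}-\Delta_-^{-1})\big)$. The problem is therefore equivalent to
\begin{equation}\label{yeq}
y=F+Ky,\qquad Ky:=C_{-\vs}(b\overline y).
\end{equation}
The map $f\mapsto F$ is complex linear and uniformly bounded on $L^2(\gamma)$. Since $C_+(\Delta_+^{-1}-\Delta_-^{-1})=\Delta_+^{-1}-1$, we also have
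\[
F(z)=f(z)-\frac1{2\pi i}\int_\gamma\frac{f(w)-f(z)}{w-z}\,(\Delta_+^{-1}-\Delta_-^{-1})(w)\,dw .
\]
Thus $\|F\|_{C^1}\lesssim\|f\|_{C^2}$, and $F=1$ when $f=1$. Similarly, inserting $m_\pm=\Delta_\pm(F+C_\pm g)$ and transposing gives
\begin{equation}\label{pairing}
\frac2i\int\psi\,B_\gamma u\,d\lambda=\int_\gamma\psi\,(m_+-m_-)\,dz=\int_\gamma\psi\,(\Delta_+-\Delta_-)F\,dz+\int_\gamma\widetilde\psi\,b\,\overline y\,dz,
\end{equation}
where
\[
\widetilde\psi(z)=\psi(z)-\frac1{2\pi i}\int_\gamma\frac{\psi(w)-\psi(z)}{w-z}\,(\Delta_+-\Delta_-)(w)\,dw,\qquad \|\widetilde\psi\|_{C^1}\lesssim\|\psi\|_{C^2}.
\]

\begin{proposition}\label{prop resolvent}
For large $\tau$, the operators $1\pm K$, $1\pm PB_\gamma$ and $1\pm PB$ have uniformly bounded inverses. Put $\cG^\gamma=B_\gamma(1-PB_\gamma)^{-1}$. If $\|\psi\|_{C^2},\|f\|_{C^2}\le1$, then
\begin{align}
\int\psi\,(\cG_+-\cG^\gamma)f\,d\lambda&=O(\tau^{-1}\log\tau),\label{nobulk}\\
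\int\psi\,\cG_of\,d\lambda&=O(r\log^2\tau).\label{small}
\end{align}
\end{proposition}

\begin{proof}
We repeatedly use that $1-Y$ is uniformly invertible if $Y$ is bounded and $\|Y^2\|\to0$.

Write $K=K_0+K_1$ with $K_1y=\frac12S_1(b\overline y)$. Then $\|K_0\|\le\max|\tanh h|<1$, and $K_1:L^2\to C^1$ is bounded. By Lemma \ref{lem osc}, $K$ and $K_1$ have norm $O(r^{1/2}\log\tau)$ from $C^1$ to $L^2$. So $K_0K_1$ and $K_1^2$ tend to zero in norm. Now $1-K=(1-K_0)(1-Y)$ with $Y=(1-K_0)^{-1}K_1=K_1+o(1)$. Hence $1-K$ is uniformly invertible, and therefore so is $1-PB_\gamma$.

Next, $1-PB=(1-PB_\gamma)(1-Y)$ with $Y=(1-PB_\gamma)^{-1}PB_D=P(1+\cG^\gamma P)B_D$. The square of this $Y$ contains the factor $PB_DP$, whose norm is $O(\tau^{-1}\log\tau)$ by Lemma \ref{lem bulk}. So $1-PB$ is uniformly invertible. The operators with a plus sign are obtained by conjugating with $i$. The resolvent identity gives
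\[
\cG_+-\cG^\gamma=(1+\cG^\gamma P)\,B_D\,(1+P\cG_+).
\]
Transposing the first factor and applying Lemma \ref{lem bulk} proves \eqref{nobulk}.

For \eqref{small} it now suffices to bound the part of \eqref{pairing} that is antilinear in $f$. This part is $\int\widetilde\psi\,b\,\overline{(1-K^2)^{-1}F}\,dz$. Write $(1-K^2)^{-1}F=F+Kv$ with $v=(1-K^2)^{-1}KF$. By Lemma \ref{lem osc}, $F$ contributes $O(r\log\tau)$, and $\|v\|_{L^2}\lesssim r^{1/2}\log\tau$. With $H=\overline{\widetilde\psi\,b\,\dot z^2}$, the complex conjugate of the contribution of $Kv$ is
\[
\int_\gamma H\,C_{-\vs}(b\overline v)\,dz=-\int_\gamma(C_\vs H)\,b\overline v\,dz .
\]
Lemma \ref{lem osc}, applied with $-k$ in place of $k$, gives $\|C_\vs H\|_{L^2}\lesssim r^{1/2}\log\tau$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Analysis of the leading singularity}\label{sec leading}

\subsection{The model problem}

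For $h_0,\alpha\in\R$ and $\vs_0=\pm1$, put $\nu_0=\frac1\pi\log\cosh h_0$. On the real line let
\[
\vs(\zeta)=\vs_0\sgn\zeta,\qquad b_0(\zeta)=\tanh h_0\;e^{i\alpha}\,|\zeta|^{-2i\vs_0\nu_0}e^{i\vs_0\zeta^2}.
\]

\begin{lemma}\label{lem model}
There is a function $y_0$ on $\R\setminus0$ with $|\partial_\zeta^ly_0|\lesssim|\zeta|^{-l}$ for $l\le2$, uniformly for bounded $h_0$, such that $g_0=b_0\overline{y_0}$ satisfies
\[
y_0=1+C_{-\vs}g_0,\qquad -\frac1{2\pi i}\int_\R g_0\,d\zeta=\beta .
\]
The integrals are improper at infinity, and
\[
\beta=i\sgn(h_0)\sqrt{\nu_0/2}\;e^{i\alpha}\exp\Big(i\vs_0\Big[\frac\pi4+\nu_0\log2-\arg\Gamma(1+i\nu_0)\Big]\Big).
\]
\end{lemma}

\begin{proof}
The case $h_0=0$ is trivial, so assume $h_0\ne0$. Take $\vs_0=1$ first. In terms of the parabolic cylinder function $D_{-p}$, set
\[
\cD_p(\zeta)=(\sqrt2e^{-i\pi/4})^p\,e^{i\zeta^2/2}\,D_{-p}(\sqrt2e^{-3i\pi/4}\zeta).
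\]
This entire function solves $u''-2i\zeta u'-2ipu=0$. By \cite[\S12.9]{DLMF}, uniformly for bounded $p$,
\[
\cD_p(\zeta)=(-i\zeta)^{-p}\big(1+O(|\zeta|^{-2})\big)\qquad\text{for }\ \tfrac\pi4\le\arg\zeta\le\tfrac{5\pi}4 .
\]
For $0\le\arg\zeta\le\frac\pi4$ one must add the term
\[
\frac{2^p\sqrt\pi\,e^{-i\pi/4}}{\Gamma(p)}\,\zeta^{p-1}e^{i\zeta^2}\big(1+O(|\zeta|^{-2})\big).
\]
On $\R$, the functions $\cD_p(-\zeta)$ and $e^{i\zeta^2}\overline{\cD_{1-\overline p}(-\zeta)}$ form a basis of solutions of the same equation. Comparing as $\zeta\to+\infty$, for $p=-i\nu_0$ and $p=1-i\nu_0$, gives
\begin{equation}\label{connection}
\cD_p(\zeta)=e^{i\pi p}\cD_p(-\zeta)+A_p\,e^{i\zeta^2}\,\overline{\cD_{1-\overline p}(-\zeta)},\qquad
A_p=\frac{2^p\sqrt\pi}{\Gamma(p)}\,e^{i\pi p/2-3i\pi/4}.
\end{equation}

For $\pm\im\zeta>0$ define
\[
m(\zeta)=\cD_{-i\nu_0}(\pm\zeta)\mp i\beta\,\cD_{1-i\nu_0}(\pm\zeta),\qquad M(\zeta)=m(\zeta)\,(\mp i\zeta)^{-i\nu_0}.
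\]
Since $e^{\pi\nu_0}=\cosh h_0$, \eqref{connection} shows that $m_+=\cosh h_0\,m_-+\sinh h_0\,e^{i\alpha}e^{i\zeta^2}\overline{m_-}$, provided that
\[
-i\beta A_{1-i\nu_0}=\sinh h_0\,e^{i\alpha},\qquad A_{-i\nu_0}=-i\overline\beta\sinh h_0\,e^{i\alpha}.
\]
The first condition holds by the definition of $\beta$ and the identity $|\Gamma(1+i\nu_0)|^2=\pi\nu_0/\sinh\pi\nu_0$. The second then follows from $A_{1-i\nu_0}=-2A_{-i\nu_0}/\nu_0$ and $|\beta|^2=\nu_0/2$.

The function $(\mp i\zeta)^{i\nu_0}$ has jump ratio $(\cosh h_0)^{\vs}$, and its argument on $\R$ is $\nu_0\log|\zeta|$. So the computation that gave \eqref{conjjump} gives $M_+-M_-=b_0\overline{y_0}$ with $y_0=M_{-\vs}$. This trace involves $\cD_p$ only on the negative axis. The derivative bounds follow from Cauchy's estimates for large $|\zeta|$, and are immediate for small $|\zeta|$.

Finally, $M$ is bounded, and $M=1+\beta/\zeta+O(|\zeta|^{-2})+O(e^{-|\im\zeta^2|})$ at infinity. The last term has integral $O(1/R)$ over the circle $|\zeta|=R$. Cauchy's theorem on large half-discs gives $M=1+Cg_0$ and $\int g_0=-2\pi i\beta$.

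The function $\overline{M(\overline\zeta)}$ solves the problem with $(b_0,\vs)$ replaced by $(-\overline{b_0},-\vs)$. This gives the case $\vs_0=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm leading}}

By compactness we may work near one regular direction, so that $r=\tau^{-1/2}$. Let $y$ solve \eqref{yeq} with $F=1$, and let $g=b\overline y$. By \eqref{measure} and \eqref{nobulk},
\begin{equation}\label{omegag}
1+\omega^+(z,k)=\Delta(z)\big(1+Cg(z)\big)+O(\tau^{-1}\log\tau),\qquad z\in\partial\Omega .
\end{equation}

Put $\tau_j=\tau|\kappa_j|$, so that $|\Psi''(z_j)|=2\tau_j$. Near $z_j$ choose a coordinate $v$ on $\gamma$, depending smoothly on $\vp$, with $\Psi=\Psi(z_j)+\vs_j\tau_jv^2$ and $v'(z_j)=1$. Since
\[
{\rm p.v.}\!\int_{-a}^a\frac{\sgn v_1}{v_1-v}\,dv_1=\log(a^2-v^2)-2\log|v|,
\]
formula \eqref{theta} shows that $\vartheta+2\vs_j\nu\log|v|$ is smooth near $z_j$. By the last expression in \eqref{theta}, its value at $z_j$ is $\vartheta_j$.

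Apply Lemma \ref{lem model} with $h_0=h_j$, $\vs_0=\vs_j$ and $\alpha=\Psi(z_j)+\vartheta_j+\vs_j\nu_j\log\tau_j$. Let $b_j,y_j,g_j$ be $b_0,y_0,g_0$ evaluated at $\zeta=\sqrt{\tau_j}\,v$. Then
\begin{equation}\label{modelint}
-\frac{\dot z_j}{2\pi i}\int_\R g_j\,dv=c_j(k).
\end{equation}
Moreover, the $l$-th derivative of $e^{-i\Psi}(b-b_j)$ is $O(|v|^{1-l}\log(1/|v|))$ near $v=0$, for $l\le2$.

Take smooth cutoffs $\chi_j$ with disjoint small supports, equal to $1$ near $z_j$, and set $y^a=1+\sum\chi_j(y_j-1)$. Then
\[
b\overline{y^a}=\sum_j\chi_jg_j+e^{i\Psi}a,\qquad
e^{i\Psi}a=b\Big(1-\sum_j\chi_j\Big)+\sum_j\chi_j(b-b_j)\overline{y_j},
\]
and $|\partial_x^la|\lesssim d^{1-l}(1+|\log d|)$ for $l\le2$. Consequently $1+Ky^a-y^a=E_1+E_2$, where
\[
E_1=C_{-\vs}(e^{i\Psi}a),\qquad E_2=\sum_j\big[C_{-\vs}(\chi_jg_j)-\chi_j(y_j-1)\big].
\]

\emph{The term $E_1$.} Decompose $a$ smoothly into a piece supported in $d\le2\tau^{-1/2}$ and pieces $a_R$ supported on arcs where $d\sim R$, with $R\ge\tau^{-1/2}$ dyadic. The first piece has $L^2$ norm $O(\tau^{-3/4}\log\tau)$ and $L^1$ norm $O(\tau^{-1}\log\tau)$. On the support of $a_R$ we have $|\Psi'|\sim\tau R$ and $|\Psi''|+|\Psi'''|\lesssim\tau$. For $\vs\xi\le0$, two integrations by parts give
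\[
\Big|\int e^{i\Psi-i\xi x}a_R\,dx\Big|\lesssim\frac{\log\tau}{(|\xi|+\tau R)^2}.
\]
Use Parseval's identity as in Lemma \ref{lem osc}, and sum over $R$. For any smooth $\psi$ we obtain
\begin{equation}\label{E1}
\|E_1\|_{L^2}\lesssim\tau^{-3/4}\log\tau,\qquad \int_\gamma\psi\,e^{i\Psi}a\,dz=O(\tau^{-1}\log\tau).
\end{equation}

\emph{The term $E_2$.} Substitute $y_j-1=C_{-\vs}g_j$, with the Cauchy operator taken on $\R$. The singular parts of the two kernels cancel, so the $j$-th term of $E_2$ is $\int_\R A(z,v)g_j(v)\,dv$. Here $A$ is smooth, and $A$ and $\partial_xA$ are symbols of order $-1$ in $v$. Now $g_j$ is $e^{i\vs_j\tau_jv^2}$ times a bounded function with derivative $O(1/|v|)$. Integrating by parts in $|v|>\tau^{-1/2}$ gives $\|E_2\|_{C^1}\lesssim\tau^{-1/2}$.

By Lemma \ref{lem osc} and Proposition \ref{prop resolvent},
\[
y-y^a=E_2+(1-K)^{-1}(E_1+KE_2)=E_2+O_{L^2}(\tau^{-3/4}\log\tau),
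\]
and $\int\psi\,b\overline{E_2}\,dz=O(\tau^{-1}\log\tau)$. Together with \eqref{E1}, this gives
\[
\int_\gamma\psi g\,dz=\sum_j\int_\R\psi\chi_j\frac{dz}{dv}\,g_j\,dv+O(\tau^{-3/4}\log\tau).
\]
The function $\psi\chi_j\,dz/dv-\psi(z_j)\dot z_j$ vanishes at $v=0$ and is constant for large $|v|$. One integration by parts in $|v|>\tau^{-1/2}$ shows that its integral against $g_j$ is $O(\tau^{-1}\log\tau)$. Taking $\psi(w)=1/(w-z)$ and using \eqref{modelint}, we get
\[
Cg(z)=\sum_j\frac{c_j}{z-z_j}+O(\tau^{-3/4}\log\tau).
\]
With \eqref{omegag} this proves the formula for $\omega^+$. Replacing $\mu$ by $-\mu$ changes the sign of $h$. This preserves $\Delta$ and changes the sign of each $c_j$, which gives the formula for $\omega^-$. The formula for $\bs$ follows from the residue at infinity, where $\Delta=1$. \qed

\section{Higher order terms}\label{sec higher}

Let $\check u$ denote the distribution with $\int e_{-k}\check u\,d^2z=u(k)$. If $u$ is defined only for large $k$ in a sector about $\vp_0$, we first multiply it by a smooth conic cutoff.

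\begin{theorem}\label{thm expansion}
Let $\vp_0$ have type at most $\ell$. Let $\psi\in C^\infty(\overline D)$, $n_0\ge1$ and $\varepsilon>0$. For large $k$ in a sector about $\vp_0$,
\[
\int\psi\,\cG_\pm1\,d\lambda=\sum_{n=0}^{n_0-1}(\pm1)^nu_n(k)+O(r^{n_0}\tau^\varepsilon),\qquad u_n=O(r^n\tau^\varepsilon),
\]
and every point $(z,e^{-i\vp_0})$ of $WF(\check u_n)$ belongs to $\Sigma_n$.
\end{theorem}

By \eqref{measure}, the theorem applies to $\omega^\pm(z,k)$ for each $z\in\partial\Omega$. It also applies to $\bs$, for which only odd $n$ occur.

\subsection{Near and far interactions}

Fix $0<\eta<1/(15\ell)$ and put $\delta=\tau^{-\eta}$, so that $r\delta^{-15}\to0$. Split $P=\Pn+\Pf$, where $\Pn$ has kernel
\[
\frac{e^{-|z-w|^2/\delta^2}}{\pi(z-w)} .
\]
The kernel $p(z,w)$ of $\Pf$ is smooth, and its derivatives of order $l$ are $O(\delta^{-1-l})$. With the probability density $\varrho_\delta(k')=\pi^{-1}\delta^2e^{-\delta^2|k'|^2}$, we have
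\begin{equation}\label{average}
\Pn=\int e_{k'}Pe_{-k'}\,\varrho_\delta(k')\,d^2k',\qquad
\cN:=B\Pn B=\int B_{k'}PB_{k'}\,\varrho_\delta(k'-k)\,d^2k',
\end{equation}
where $B_{k'}$ is $B$ at the frequency $k'$. In particular, $\Pn$ and $\Pf$ are uniformly bounded on $\cH$.

The first average in \eqref{average}, applied to a compact operator in place of $P$, tends to zero in norm as $\delta\to0$. For a Hilbert--Schmidt operator this is dominated convergence, and the general case follows by approximation. The decomposition of $P$ in Section \ref{sec cgo} therefore gives
\[
\|\Pn B\|\le\max|q|+o(1),\qquad \max|q|<1 .
\]
So we may define the uniformly bounded operators
\[
U=(1-\Pn\cN)^{-1},\qquad G_e=\cN U,\qquad G_o=BU,\qquad G_\pm=G_e\pm G_o=\pm B(1\mp\Pn B)^{-1}.
\]
The operators $U$ and $G_e$ are complex linear, and $G_o$ is antilinear. The resolvent identities read
\begin{equation}\label{resid}
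(1-G_\pm\Pf)\,\cG_\pm=G_\pm=\cG_\pm\,(1-\Pf G_\pm),\qquad (1-\Pf G_\pm)^{-1}=1+\Pf\cG_\pm .
\end{equation}

Call a function $A(k)$ with values in a Banach space a \emph{symbol} if $\|\partial_k^\alpha A\|\lesssim\tau^{c-\eta|\alpha|}$ for some $c$ and every multi-index $\alpha$ in the two real coordinates of $k$. It has order zero if one can take $c=0$.

\begin{lemma}\label{lem W}
For large $\tau$,
\begin{equation}\label{Gsmall}
\Big|\int\psi\,G_of\,d\lambda\Big|\lesssim r\delta^{-7}\|\psi\|_{C^2}\|f\|_{C^2}.
\end{equation}
The operator $W=(1-\Pf G_e)^{-1}$ exists, and $U$, $G_e$, $W$ are symbols of order zero with values in the bounded operators on $\cH$.
\end{lemma}

\begin{proof}
Subtracting the two cases of \eqref{resid} gives
\[
G_o=(1-G_+\Pf)\,\cG_o\,(1-\Pf G_-).
\]
The last factor, and the transpose of the first, have norm $O(\delta^{-3})$ on $C^2$. So \eqref{Gsmall} follows from \eqref{small}. Taking for $\psi$ the derivatives of $p(z,\cdot)$, we obtain
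\begin{equation}\label{C2}
\|\Pf G_o\|_{C^2\to C^2}\lesssim r\delta^{-12},\qquad \|\Pf G_o\Pf\|_{\cH\to\cH}\lesssim r\delta^{-15}.
\end{equation}
Now $1-\Pf G_e=(1-\Pf G_+)(1+Y)$, where
\[
Y=(1+\Pf\cG_+)\Pf G_o=\Pf(1+\cG_+\Pf)G_o .
\]
The square of $Y$ contains the factor $\Pf G_o\Pf$, so it tends to zero. Hence $W$ exists and is uniformly bounded.

In \eqref{average} only the Gaussians depend on $k$, and their derivatives of order $l$ have $L^1$ norm $O(\delta^l)$. So $\Pn$, $\Pf$ and $\cN$ are symbols of order zero. This property passes to products and to uniformly bounded inverses.
\end{proof}

\subsection{Localization at the tangent points}

\begin{lemma}\label{lem nonstat}
Let $\chi$ be smooth and equal to $1$ near $Z(\vp_0)$. Suppose that $\psi$ and $f$ have $C^l$ norms $O(\delta^{-1-l})$ for every $l$. Then, in a small enough sector about $\vp_0$,
\[
\int\psi\,(1-\chi)\,G_of\,d\lambda=O(\tau^{-\infty}).
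\]
\end{lemma}

\begin{proof}
Regard $\xi_0=e^{-i\vp_0}$ as a vector in $\R^2$. Extend $\bn$ to a unit vector field near $\gamma$. Choose a smooth $0\le\chi_1\le1$, supported there and equal to $1$ exactly on $\gamma$. Let $X$ be a smooth vector field, compactly supported in $D$, that equals $\xi_0-\chi_1(\xi_0\cdot\bn)\bn$ on $\overline\Omega$. It is tangent to $\gamma$, and $X\cdot\xi_0>0$ on $\overline\Omega\setminus Z(\vp_0)$. So in a small sector $|X\Psi|\gtrsim\tau$ on the support of $(1-\chi)Q$.

We claim that
\begin{equation}\label{conormal}
\|X^lUf\|_\cH\lesssim\delta^{-1}(\tau\delta)^l\qquad\text{for all }l .
\end{equation}
The flow $\Xi_a$ of $X$ preserves $\gamma$ and each component of its complement. Conjugate $\Pn$ and $\cN$ by composition with $\Xi_a$, for small $a$, and put $\zeta_a=\Xi_a(z)-\Xi_a(w)$. The new kernels are
\[
e^{-|\zeta_a|^2/\delta^2}\,\frac{A_a(z,w)}{\zeta_a}\qquad\text{and}\qquad
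e^{-|\zeta_a|^2/\delta^2}e_{-k}(\zeta_a)\,\frac{\widetilde A_a(z,w)}{\overline{\zeta_a}} .
\]
Here $A_a$ and $\widetilde A_a$ consist of a Jacobian and values of $Q$ and $\overline Q$. They are independent of $k$, smooth in $a$ with bounded derivatives, and smooth on $\gamma\times\gamma$. Also $|\zeta_a|\sim|z-w|$ and $\partial_a^l\zeta_a=O(|z-w|)$. Differentiate $l$ times in $a$. Two kinds of terms arise.
\begin{itemize}
\item If some derivative falls on the exponentials, the term is $O\big((\tau\delta)^l\delta^{-1}e^{-c|z-w|^2/\delta^2}\big)$. By Schur's test it has norm $O((\tau\delta)^l)$.
\item Otherwise, as in \eqref{average}, the term is an average of unitary conjugates of an operator independent of $k$. That operator has kernel $O(|z-w|^{-1})$, and on $\gamma\times\gamma$ its kernel is a smooth multiple of the Cauchy kernel. It is therefore bounded on $\cH$.
\end{itemize}
So the $l$-th derivatives of the conjugates of $\Pn$ and $\cN$ have norm $O((\tau\delta)^l)$. The same then holds for $U=(1-\Pn\cN)^{-1}$. Since $\tau\delta\ge\delta^{-1}$, Leibniz's rule gives \eqref{conormal}.

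The integral in the lemma is $\int e^{i\Psi}\psi(1-\chi)Q\,\overline{Uf}\,d\lambda$. Integrate by parts with $X$. There are no boundary terms, since $X$ is tangent to $\gamma$. By \eqref{conormal}, each step gains a factor $\delta=\tau^{-\eta}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm expansion} and \ref{thm WF}}

\begin{proof}[Proof of Theorem \ref{thm expansion}]
Put $F=1+\Pf\cG_+1$. By \eqref{resid}, $\cG_+1=(G_e+G_o)F$, and therefore $F=W1+W\Pf G_oF$. Define
\[
F_n=(W\Pf G_o)^nW1,\qquad F_{-1}=0,\qquad u_n=\int\psi\,(G_eF_n+G_oF_{n-1})\,d\lambda .
\]
Then $F=F_0+\dots+F_{n_0-1}+(W\Pf G_o)^{n_0}F$. Since $W=1+\Pf G_eW$, the norm of $W$ on $C^2$ is $O(\delta^{-3})$. Also $\|F\|_{C^2}\lesssim\delta^{-3}$. By \eqref{Gsmall} and \eqref{C2},
\[
u_n=O\big(\delta^{-3}(r\delta^{-15})^n\big),
\]
and the remainder obeys the same bound with $n=n_0$. Choosing $\eta\le\varepsilon/(15n_0+3)$ gives the stated estimates. Replacing $B$ by $-B$ changes only the sign of $G_o$, which gives the expansion for $\cG_-$.

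It remains to locate the wave front sets. Put
\[
J(\cdot,w)=UWp(\cdot,w),\qquad \psi_k(w)=\psi(w)+\int\psi\;G_eWp(\cdot,w)\,d\lambda .
\]
By Lemma \ref{lem W}, these are symbols with values in $\cH$ and $\C$, uniformly in $w$. For $n\ge1$ and $i\geq 1$,
\[
u_n=\int\psi_k\,G_oF_{n-1}\,d\lambda,\qquad G_oF_{i-1}=Qe_{-k}\overline{UF_{i-1}},\qquad
UF_i=\int J(\cdot,w)\,(G_oF_{i-1})(w)\,d\lambda(w).
\]
Iterating these formulas, we find
\begin{equation}\label{un}
u_n(k)=\int e_{-k}\big(z_1-z_2+\dots+(-1)^{n+1}z_n\big)\,A(z_1,\dots,z_n;k)\,d\lambda(z_1)\cdots d\lambda(z_n).
\end{equation}
Up to complex conjugations, $A$ is the product of $\psi_k(z_1)$, the $Q(z_i)$, the $J(z_i,z_{i+1})$ and $(UW1)(z_n)$. Integrating in the order $z_1,z_2,\dots$ shows that $A$ is a symbol with values in $L^1(\lambda^n)$. The term $u_0$ is itself a symbol.

Suppose that $(z,e^{-i\vp_0})\notin\Sigma_n$. Choose $\chi$ as in Lemma \ref{lem nonstat}, with support so close to $Z(\vp_0)$ that $z$ is not an alternating sum of $n$ points of the support. Replace the $n$ factors $G_o$ in $u_n$ by $\chi G_o$, one at a time. Each is tested against $\psi$ or $p(z_1,\cdot)$. Each acts on a function of the form $\text{constant}+\Pf g$, with $g$ bounded in $\cH$. So Lemma \ref{lem nonstat} applies, and in a smaller sector $u_n$ changes by $O(\tau^{-\infty})$.

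The effect on \eqref{un} is to multiply $A$ by $\prod\chi(z_i)$. Near $z$, the phase in the integral defining $\check u_n$ now has no stationary point in $k$. Each integration by parts in $k$ gains $\tau^{-\eta}$. Hence $(z,e^{-i\vp_0})\notin WF(\check u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm WF}]
Let $n_0$ be the least odd integer with $s_{n_0}(\ell)>s$, and apply Theorem \ref{thm expansion} with $\psi=1/\pi$. Division by $\overline k$ does not change the wave front sets. So, in the direction $\vp_0$, the terms with odd $n<n_0$ contribute singularities only in the sets $\Sigma_n$ allowed by the theorem.

For the remainder, integrate \eqref{r}. Treating separately the cases $n(\ell-2)\le\ell-1$ and $n(\ell-2)>\ell-1$, we get
\[
\int r^{2n}\,d\vp\lesssim\tau^{-n}\log\tau+\tau^{-1-(2n-1)/\ell}\lesssim\tau^{-2s_n(\ell)}\log\tau .
\]
By \eqref{data}, the square of the $H^s$ norm of the contribution of the remainder is at most a constant times
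\[
\int_2^\infty\tau^{2s-2}\,\tau^{2\varepsilon-2s_{n_0}(\ell)}\log\tau\;\tau\,d\tau .
\]
This is finite when $\varepsilon<s_{n_0}(\ell)-s$.
\end{proof}

\section{Recovery of the jumps and sharpness}\label{sec sharp}

\subsection{Proof of Corollary \ref{cor recovery}}

Theorem \ref{thm WF} gives $WF^s(\tmu)\subset N^*\gamma$ for $s<s_3(\ell)$. For the reverse inclusion, let $\chi_0(k)$ be a cutoff to large $k$ in a narrow sector of regular directions. Let $v_j$ be the inverse Fourier transform of $\pi i\chi_0c_j/\overline k$. By Theorem \ref{thm leading}, the part of $\tmu$ cut off by $\chi_0$ equals $\sum v_j$ modulo $H^{1/2}$.

The function $c_j$ is $e_{-k}(z_j(\vp))$ times an amplitude that gains $\tau^{-1}\log\tau$ with each derivative. Since $\re(k\,dz_j)=0$, the phase defining $v_j(z)$ is stationary only at $z=z_j(\vp)$. So $v_j$ is smooth and rapidly decreasing away from a short arc about $z_j$, and these arcs are disjoint. On the other hand,
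\[
\|v_j\|_{H^{1/2}}^2\sim\iint|\chi_0c_j|^2\,d\tau\,d\vp=\infty\qquad\text{if }h_j\neq0 .
\]
Shrinking the sector shows that $(z_j,e^{-i\vp})\in WF^{1/2}(\tmu)$ whenever $\vp$ is regular and $h_j\ne0$. The finite type condition leaves only finitely many directions that are not regular, so such points are dense in $N^*\gamma\setminus0$. Since wave front sets are closed, the equality follows.

Now suppose that two such conductivities give images differing by an element of $H^{1/2}_{\rm loc}$. Then they have the same $\gamma$. By the argument just given, their coefficients $c_j$ and $c_j^*$ satisfy $\iint|\chi_0(c_j-c_j^*)|^2\,d\tau\,d\vp<\infty$. As $\tau|c_j|^2=\nu_j/(2|\kappa_j|)$ is independent of $\tau$, the two functions $\nu$ agree on a dense set, and hence everywhere. The phases $\Theta_j$ depend only on $\gamma$ and $\nu$, so they agree too. Thus $c_j^*=\pm c_j$, and convergence of the integral forces the plus sign on a dense set. So the two functions $h$ coincide. \qed

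\subsection{Proof of Theorem \ref{thm sharp}}

The idea is to pass from the full data to a single Born term by analyticity in the contrast.

\begin{lemma}\label{lem transfer}
Let $R_j\to\infty$. Let $u_j(q)$ be functions with values in a Hilbert space, holomorphic near the disc $|q|\le q_1$, with $\|u_j\|\le R_j^A$ on this disc. Suppose that $\|u_j(q)\|=O(R_j^{-p})$ for each fixed $q\in(0,q_1)$. Then each Taylor coefficient of $u_j$ at $0$ is $O(R_j^{-p+\varepsilon})$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
The functions $v_j=\log\|u_j\|/\log R_j$ are subharmonic and at most $A$. Slit the disc along $[q_2,q_1]$, where $q_2>0$, and let $\varpi$ be the harmonic measure of the slit seen from $0$. The sub-mean value inequality and Fatou's lemma give
\[
\limsup_{j\to\infty}v_j(0)\le-p\varpi+A(1-\varpi).
\]
Since $\varpi\to1$ as $q_2\to0$, this settles the constant term. Now apply the result to $(u_j(q)-u_j(0))/q$ and use induction.
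\end{proof}

In the setting of Theorem \ref{thm sharp}, $q=\tanh(h/2)$ is constant, and $B$ is $q$ times an operator of norm one. For small $q$ the Neumann series for \eqref{inteq} gives $\bs=\sum_{n\ \rm odd}q^n\bs_n$ with $|\bs_n(k)|\le A^n$. So $\check\bs$ extends holomorphically in $q$ near $0$, with values in $H^{-2}$. By \eqref{data}, $\dbar\tmu=-\pi\check\bs$.

Suppose that $\tmu\in H^s_{\rm loc}(V)$ for all small $q>0$. Take $\chi\in C_0^\infty(V)$ equal to $1$ near $nz_*$, and apply Lemma \ref{lem transfer} to the Littlewood--Paley pieces of $\chi\check\bs$, with $R_j=2^j$. We find that $\check\bs_n\in H^p$ near $nz_*$ for every $p<s-1$. It therefore suffices to prove that
\begin{equation}\label{claim}
\check\bs_n\in H^p\text{ near }nz_*\quad\Longrightarrow\quad p+1\le s_n(\ell).
\end{equation}

Up to complex conjugation of some factors, $\check\bs_n$ is the push-forward of the principal value density
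\[
\frac{\bn(z_1)\cdots\bn(z_n)}{\pi^n(z_1-z_2)\cdots(z_{n-1}-z_n)}\;dx_1\cdots dx_n
\]
under the map $(z_1,\dots,z_n)\mapsto z_1-z_2+\dots+z_n$. Suppose that this alternating sum is close to $nz_*$. By symmetry and strict convexity, each $(-1)^{i+1}z_i$ is then close to $z_*$. There the density is smooth and close to a nonzero constant.

Take Cartesian coordinates centered at $z_*$ in which $\gamma$ is the graph $Y=\phi(X)$, with $\phi$ convex and $0\le\phi\lesssim|X|^\ell$. Translate them to be centered at $nz_*$. Near that point, $\check\bs_n$ is the push-forward of a nearly constant, nonzero density under
\[
(X_1,\dots,X_n)\mapsto\Big(\sum X_i,\ \sum\phi(X_i)\Big).
\]
By convexity it is supported in $Y\ge n\phi(X/n)\geq 0$.

Choose $a_1,a_2\in C_0^\infty(\R)$, both equal to $1$ near $0$, with $a_1\ge0$ on $\R$ and $a_2\ge0$ on $[0,\infty)$. By modifying $a_2$ on the negative axis, arrange that its moments vanish up to an order greater than $p$. For a small fixed $\epsilon_0$, and $\epsilon\to0$, put
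\[
\psi_1=a_1\Big(\frac X{\epsilon^{1/\ell}}\Big)\,a_2\Big(\frac Y\epsilon\Big),\qquad
\psi_2=a_1\Big(\frac X{\epsilon_0}\Big)\,a_2\Big(\frac{Y-n\phi(X/n)}\epsilon\Big).
\]
By scaling and the moment condition, after straightening the curve in the second case,
\[
\|\psi_1\|_{H^{-p}}\lesssim\epsilon^{p+\frac12+\frac1{2\ell}},\qquad \|\psi_2\|_{H^{-p}}\lesssim\epsilon^{p+\frac12}.
\]
Both functions are nonnegative on the support of $\check\bs_n$. For small $c>0$, the pullback of $\psi_1$ equals $1$ where all $|X_i|\le c\epsilon^{1/\ell}$. The pullback of $\psi_2$ equals $1$ where $|X_1|\le c\epsilon_0$ and all $|X_i-X_1|\le c\epsilon^{1/2}$. Hence
\[
|\langle\check\bs_n,\psi_1\rangle|\gtrsim\epsilon^{n/\ell},\qquad |\langle\check\bs_n,\psi_2\rangle|\gtrsim\epsilon^{(n-1)/2}.
\]
If $\check\bs_n\in H^p$ near $nz_*$, these estimates force $p+\frac12+\frac1{2\ell}\le\frac n\ell$ and $p+\frac12\le\frac{n-1}2$. This is \eqref{claim}. \qed

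\medskip
\noindent{\bf Remark.} For a constant inclusion in a disc, $c_j$ also extends holomorphically in $q$ near $0$, with polynomial bounds in $\tau$. Lemma \ref{lem transfer}, applied to $\bs-\sum c_j$, shows that Theorem \ref{thm leading} may be expanded in powers of $q$. Since $\nu=2q^2/\pi+O(q^4)$, the third Born term contains a nonzero term of size $\tau^{-1/2}\log\tau$. It is thus more singular than the first Born term, by a logarithm. So the gain of half a derivative stated in the remark after \cite[Thm.~9.1]{GLSSU} does not hold on $Sc^{(1)}$. The gain in Theorem \ref{thm expansion} appears only after resummation.

\section{Conclusion}

For piecewise smooth conductivities with interfaces of finite type, the filtered back-projection of the full data places its strongest singularities exactly on the interfaces. These singularities determine the jumps through the nonlinear formula \eqref{cj}. Every artifact due to multiple scattering is smoother by a definite amount, whatever the contrast.

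Several questions remain. We have not shown that the exponents $s_n(\ell)$ are optimal for odd $\ell$, and we do not expect the error term in Theorem \ref{thm leading} to be optimal. Interfaces with corners or crossings are not covered. Finally, all our results assume exact data, and they do not lessen the instability of the passage from $\Lambda_\sigma$ to the CGO solutions.

\end{document}
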